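\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NE}{\overline{NE}_{1}}
\newcommand{\NM}{\overline{NM}_{1}}
\newcommand{\Psef}{\overline{NE}^{1}}

\begin{document}

\title{A Short Proof of the Cone Theorem for Nef Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lehmann's cone theorem for nef curves on a dlt pair, including the restriction on accumulation of rays. One minimal model and the non-vanishing theorem show that the cone of directions pointing from an adjoint class into the pseudo-effective cone is closed. Local finiteness of the rays then follows from elementary convexity, which replaces the appeal to finiteness of models or to boundedness of Fano varieties.
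\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex projective variety. Inside the closed cone of effective curves $\NE(X)$ lies the cone of nef curves $\NM(X)$, the dual of the pseudo-effective cone $\Psef(X)$. An irreducible curve is \emph{movable} if it belongs to a family of curves dominating $X$. Such curves span a dense subcone of $\NM(X)$ by \cite{bdpp13}. Batyrev \cite{batyrev92} predicted that the $K_{X}$-negative ones obey an analogue of Mori's Cone Theorem. The following form of his prediction is due to Lehmann.

\begin{thrm}[\cite{lehmann12}, Theorem 1.3] \label{main}
Every projective dlt pair $(X,\Delta)$ carries a countable collection of movable curves $C_{i}$ with $(K_{X}+\Delta) \cdot C_{i} < 0$ and
\begin{equation*}
\NE(X)_{K_{X}+\Delta \geq 0} + \NM(X) =
\NE(X)_{K_{X}+\Delta \geq 0} + \overline{\sum \R_{\geq 0}[C_{i}]},
\end{equation*}
such that every accumulation ray of the rays $\R_{\geq 0}[C_{i}]$ lies in a hyperplane supporting both $\NM(X)$ and $\NE(X)_{K_{X}+\Delta \geq 0}$.
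\end{thrm}

For $\Q$-factorial klt pairs the equality of cones was obtained independently in \cite{araujo10}. The harder assertion is the one about accumulation, and the earlier arguments known to us derive it from one of two finiteness theorems. \cite{lehmann12} uses the finiteness of models \cite[Corollary 1.1.5]{bchm10} to bound the number of Mori fiber spaces that appear as a boundary varies. The route proposed in \cite{batyrev92} and \cite{araujo10} uses boundedness of Fano varieties, now a theorem of Birkar \cite{birkar21}. It leads to stronger conclusions, which we do not pursue: \cite[Theorem 1.9]{das20} proves Batyrev's conjecture for klt pairs, and \cite{wu26} builds on this to remove the closure for dlt pairs, with rational curves as generators.

We prove Theorem \ref{main} without quoting either finiteness theorem. For a pseudo-effective class $D$ set
\begin{equation*}
T_{D} = \Psef(X) + \R D, \qquad F_{D} = \NM(X) \cap D^{\perp}.
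\end{equation*}
Thus $T_{D}$ consists of the directions in which one can move a short distance from $D$ without leaving $\Psef(X)$, and the face $F_{D}$ is its dual cone. No closure is taken in the definition of $T_{D}$, and in general it is not closed. At a non-zero boundary point of a three-dimensional circular cone, for instance, the same construction gives an open half-space together with a line.

The proof has two steps. First, if $D = K_{X}+\Delta+A$ with $A$ ample, then $T_{D}$ is closed. This concerns a single divisor, and it follows by applying the non-vanishing theorem on one minimal model of $D$. Second, a convex cone whose cones of directions are all closed is polyhedral. This fact goes back to Mirkil \cite{mirkil57} and Klee \cite{klee59}, and we reprove it in a few lines. Since the models of different divisors are never compared, we need no Mori fiber spaces, no scaling, and no simultaneous choice of boundaries. The auxiliary cones and the reduction to the $\Q$-factorial case in \cite{lehmann12} are also unnecessary.

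The contribution of this note is the combination of these two steps. The adjoint form of supporting divisors, the construction of curves in fibers, and the final separation argument come from \cite{batyrev92}, \cite{araujo10} and \cite{lehmann12}. Working over the ample model of one divisor, and combining induction with compactness, are ideas from the geography of models in \cite{shokurov96} and \cite{bchm10}. The local polyhedrality of $\Psef(X)$ that we obtain on the way is known: it follows from \cite[Corollary 1.1.5]{bchm10}, and also from the inductive proof of finite generation in \cite{cl12}.

\section{Preliminaries}

All varieties are normal and projective over $\mathbb{C}$, and divisors have real coefficients. Singularities of pairs are defined as in \cite{km98}, with $\Delta \geq 0$ and $K_{X}+\Delta$ only assumed $\R$-Cartier. A divisor, $\R$-Cartier or not, is \emph{big} if it is $\R$-linearly equivalent to the sum of an ample divisor and an effective divisor. We use the same letter for an $\R$-Cartier divisor and for its class in $N^{1}(X)$.

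We begin with a standard perturbation. The argument is that of \cite[Proposition 2.43]{km98}; we include it because our coefficients are real.

\begin{lem} \label{perturb}
If $(X,\Delta)$ is dlt and $A$ is ample, there is a big effective divisor $\Gamma \sim_{\R} \Delta + A$ such that $(X,\Gamma)$ is klt.
\end{lem}

\begin{proof}
By the definition of dlt, $(X,\Delta)$ is log smooth on an open set $X^{\circ}$, and every divisor with center in $X \setminus X^{\circ}$ has discrepancy greater than $-1$. Put $S = \lfloor \Delta \rfloor$. Choose an ample Cartier divisor $H$ with $\mathcal{O}_{X}(S+H)$ globally generated, and a general $S' \in |S+H|$. Then $S'-S$ is Cartier. For $0 < \epsilon < 1$ the boundary $\Delta_{\epsilon} = \Delta + \epsilon(S'-S)$ is klt over $X^{\circ}$ by Bertini's theorem. On a fixed log resolution the remaining discrepancies stay above $-1$ for small $\epsilon$, so $(X,\Delta_{\epsilon})$ is klt. For small $\epsilon$ the divisor $A - \epsilon H$ is also ample. It is therefore $\R$-linearly equivalent to a combination $A'$ of general very ample divisors with coefficients in $(0,1)$. Take $\Gamma = \Delta_{\epsilon} + A'$.
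\end{proof}

In the rest of this section $Q$ is a convex cone containing $0$ in a finite dimensional real vector space $V$. A cone is \emph{polyhedral} if it is generated by finitely many vectors. For $x,y \in Q$ we have
\begin{equation} \label{sum}
Q + \R x + \R y = Q + \R(x+y),
\end{equation}
because $-x = y - (x+y)$ and $-y = x - (x+y)$ belong to the right side.

\begin{lem} \label{local}
Suppose that $x \in Q$ and that $T = Q + \R x$ is polyhedral. Then some polytope contained in $Q$ is a neighborhood of $x$ in $T$. In particular, $Q$ and $T$ coincide near $x$.
\end{lem}

\begin{proof}
Let $v_{1},\ldots,v_{r}$ generate $T$. After multiplying them by a small positive number we have $x + v_{j} \in Q$ for all $j$. Let $\Pi$ be the convex hull of $0,v_{1},\ldots,v_{r}$, so that $x + \Pi \subset Q$. By Carath\'eodory's theorem, $T$ is the union of the finitely many cones spanned by linearly independent subsets of the $v_{j}$. Hence $\Pi$ is a neighborhood of $0$ in $T$, and $x + \Pi$ is a neighborhood of $x$ in $x + T = T$.
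\end{proof}

The next lemma is the source of finiteness in our argument.

\begin{lem}[cf.~\cite{mirkil57} and \cite{klee59}] \label{klee}
If $Q + \R x$ is closed for every $x \in Q$, then $Q$ is polyhedral.
\end{lem}

\begin{proof}
We use induction on $\dim V$, the case $V = 0$ being clear. Let $x \in Q$ be non-zero. By \eqref{sum}, the cone $Q + \R x + \R y$ is closed for every $y \in Q$, so the image of $Q$ in $V/\R x$ satisfies the hypothesis of the lemma. This image is therefore polyhedral, and so is its preimage $Q + \R x$. Lemma \ref{local} gives a polytope $\Pi_{x} \subset Q$ that is a neighborhood of $x$ in $Q$.

The hypothesis for $x = 0$ says that $Q$ is closed. Its intersection with a unit sphere is thus compact, and is covered by finitely many of the $\Pi_{x}$. The vertices of these polytopes generate $Q$.
\end{proof}

\section{Passing to a Minimal Model}

This section contains the geometric part of the proof, Proposition \ref{closed}. It uses two results of \cite{bchm10}, each about a single pair. The first is the existence of a minimal model, combined with the basepoint free theorem; it does not require $X$ to be $\Q$-factorial. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.

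\begin{thrm}[\cite{bchm10}, Theorem 1.1 and Corollary 3.9.2] \label{model}
Suppose that $(X,\Gamma)$ is klt, $\Gamma$ is big, and $D = K_{X}+\Gamma$ is pseudo-effective. Then there are a birational contraction $\phi: X \dashrightarrow X'$ with $X'$ $\Q$-factorial and a surjective morphism $g: X' \to Z$ with connected fibers such that $\Gamma' = \phi_{*}\Gamma$ and $D' = \phi_{*}D$ satisfy:
\begin{enumerate}
\item $(X',\Gamma')$ is klt and $\Gamma'$ is big.
\item $D' \sim_{\R} g^{*}H$ for an ample divisor $H$ on $Z$.
\item On a common resolution $p: W \to X$, $q: W \to X'$ we have $p^{*}D = q^{*}D' + E$, where $E$ is effective and its support contains the strict transform of every prime divisor contracted by $\phi$.
\end{enumerate}
\end{thrm}

The second is the non-vanishing theorem.

\begin{thrm}[\cite{bchm10}, Theorem D] \label{nonvanishing}
Let $g: Y \to Z$ be a surjective morphism with connected fibers, and let $(Y,\Theta)$ be klt with $\Theta$ big. If $K_{Y}+\Theta$ is pseudo-effective on the generic fiber of $g$, then $K_{Y}+\Theta \sim_{\R} G + g^{*}M$ for some $G \geq 0$ and some $\R$-Cartier divisor $M$ on $Z$.
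\end{thrm}

\begin{prop} \label{closed}
Suppose that $(X,\Gamma)$ is klt, $\Gamma$ is big, and $D = K_{X}+\Gamma$ is pseudo-effective. Then:
\begin{enumerate}
\item The cone $T_{D}$ is closed.
\item If $F_{D} \neq \{0\}$, then $F_{D}$ contains the class of a movable curve.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Theorem \ref{model}, and take $H$ effective. For an $\R$-Cartier divisor $L$ on $X$ write $L' = \phi_{*}L = q_{*}p^{*}L$. Since $X'$ is $\Q$-factorial, $L \mapsto L'$ induces a linear map $N^{1}(X) \to N^{1}(X')$ that preserves pseudo-effectivity. We first show:
\begin{equation} \label{lift}
\text{if } L' + aD' \sim_{\R} G' \geq 0 \text{ for some } a \in \R, \text{ then } L \in T_{D}.
\end{equation}
The rational functions realizing this equivalence, viewed on $X$, give a divisor $G \sim_{\R} L + aD$ with $\phi_{*}G = G'$. So $G$ can have negative coefficients only along divisors contracted by $\phi$. All of these appear in the effective divisor
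\begin{equation*}
D_{0} = p_{*}(q^{*}g^{*}H + E) \sim_{\R} D.
\end{equation*}
Thus $L + (a+b)D \sim_{\R} G + bD_{0} \geq 0$ for $b \gg 0$, which proves \eqref{lift}.

If $g$ is birational, then $D'$ is big and \eqref{lift} applies to every $L$. In this case $T_{D} = N^{1}(X)$ and $F_{D} = \{0\}$, so both assertions hold. Assume from now on that $d = \dim X' - \dim Z$ is positive.

(1) Let $L$ lie in the closure of $T_{D}$. Then $L'$ lies in the closure of $\Psef(X') + \R\, g^{*}H$, so it is pseudo-effective on the generic fiber of $g$. For small $s > 0$ the divisor $\Gamma' + sL'$ is big, hence $\R$-linearly equivalent to some $B \geq 0$. For small $t > 0$ the boundary $\Theta = (1-t)\Gamma' + tB$ is big and $(X',\Theta)$ is klt. Moreover
\begin{equation*}
K_{X'} + \Theta \sim_{\R} D' + stL'
\end{equation*}
is pseudo-effective on the generic fiber. By Theorem \ref{nonvanishing} we can write $D' + stL' \sim_{\R} G_{1} + g^{*}M$ with $G_{1} \geq 0$. Choose $m$ so that $M + mH$ is ample. Then
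\begin{equation*}
stL' + (m+1)D' \sim_{\R} G_{1} + g^{*}(M + mH)
\end{equation*}
is $\R$-linearly equivalent to an effective divisor, and \eqref{lift} gives $L \in T_{D}$.

(2) Since $\phi^{-1}$ contracts no divisor, it is an open immersion outside a closed set $\Sigma \subset X'$ of codimension at least two. A general fiber of $g$ is irreducible of dimension $d$ and meets $\Sigma$ in codimension at least two. Cutting it with $d-1$ general very ample divisors gives a complete irreducible curve $C'$ disjoint from $\Sigma$. As the fiber and the divisors vary, these curves dominate $X'$. Hence $C = \phi^{-1}(C')$ is movable, and in particular nef. As $\phi$ is an isomorphism near $C$, we have $D \cdot C = D' \cdot C' = 0$.
\end{proof}

\begin{rmk}
Theorems \ref{model} and \ref{nonvanishing} are deep, and they also underlie the earlier proofs. They are established in \cite{bchm10} by an induction that uses finiteness of models in lower dimensions, and we do not simplify that induction. Finiteness of models in dimension $\dim X$ is deduced from them afterwards (see \cite[Section 2]{bchm10}). It is this further theorem that Proposition \ref{closed}(1) and Lemma \ref{klee} replace.
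\end{rmk}

\section{The Cone of Nef Curves}

Fix a dlt pair $(X,\Delta)$ and put $\mathcal{N} = \NE(X)_{K_{X}+\Delta \geq 0}$. We single out the classes to which the previous section will be applied.

\begin{defn}
A class $D \in N^{1}(X)$ is \emph{adjoint} if it is pseudo-effective and positive on $\mathcal{N} \setminus \{0\}$.
\end{defn}

Since $\mathcal{N}$ is a closed cone, the adjoint classes form a relatively open subset of $\Psef(X)$. The name is explained by the next lemma, which is a variant of \cite[Lemma 4.3]{lehmann12}, credited there to Araujo.

\begin{lem} \label{adjoint}
Every adjoint class $D$ is a positive multiple of the class of $K_{X}+\Gamma$ for some klt pair $(X,\Gamma)$ with $\Gamma$ big. In particular, the conclusions of Proposition \ref{closed} hold for $D$.
\end{lem}

\begin{proof}
The classes $c(K_{X}+\Delta+A)$ with $c > 0$ and $A$ ample form an open convex cone. By Lemma \ref{perturb} it suffices to show that $D$ lies in it. If not, some non-zero $\alpha \in N_{1}(X)$ is non-negative on this cone and has $D \cdot \alpha \leq 0$. The closure of the cone contains $K_{X}+\Delta$ and every ample class, so $\alpha \in \mathcal{N}$ by Kleiman's criterion. This contradicts the positivity of $D$ on $\mathcal{N} \setminus \{0\}$.
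\end{proof}

We can now pass from closedness to finiteness.

\begin{prop} \label{faces}
Let $D$ be an adjoint class. Then:
\begin{enumerate}
\item $F_{D}$ is polyhedral, and each of its extremal rays is spanned by the class of a movable curve.
\item $F_{D_{1}} \subset F_{D}$ for every pseudo-effective class $D_{1}$ sufficiently close to $D$.
\end{enumerate}
\end{prop}

\begin{proof}
Write an arbitrary $x \in T_{D}$ as $x = B + tD$ with $B$ pseudo-effective. For small $\epsilon > 0$ the class $D_{x} = D + \epsilon B$ is adjoint. We have
\begin{equation*}
T_{D} + \R x = T_{D_{x}} \qquad \text{and} \qquad F_{D} \cap x^{\perp} = F_{D_{x}},
\end{equation*}
the first equality by \eqref{sum} and the second by dualizing the first. Each $T_{D_{x}}$ is closed by Proposition \ref{closed}(1). So Lemma \ref{klee} shows that $T_{D}$ is polyhedral.

(1) The dual cone $F_{D}$ is then polyhedral as well. Every face of a polyhedral cone is cut out by an element of its dual, so each extremal ray of $F_{D}$ equals $F_{D} \cap x^{\perp} = F_{D_{x}}$ for some $x \in T_{D}$. By Proposition \ref{closed}(2) it contains the class of a movable curve.

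(2) By Lemma \ref{local} there is an open neighborhood $U$ of $D$ in $N^{1}(X)$ with $T_{D} \cap U = \Psef(X) \cap U$. Let $D_{1} \in U$ be pseudo-effective. For small $\delta > 0$ the class $D_{1} - \delta D$ lies in $T_{D} \cap U$, so it is pseudo-effective. A nef curve class that vanishes on $D_{1} = (D_{1} - \delta D) + \delta D$ must vanish on both summands, and hence on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the extremal rays of $\NM(X)$ on which some adjoint class vanishes. Since each $F_{D}$ is a face of $\NM(X)$, these are exactly the extremal rays of the cones $F_{D}$ with $D$ adjoint. By Proposition \ref{faces}(1) we can choose one movable curve $C_{i}$ spanning each of them. There are countably many, since classes of curves lie in a lattice. An adjoint class does not vanish anywhere on $\mathcal{N} \setminus \{0\}$, so $(K_{X}+\Delta) \cdot C_{i} < 0$.

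For the equality of cones we must show that $\NM(X)$ is contained in
\begin{equation*}
\mathcal{C} = \mathcal{N} + \overline{\sum \R_{\geq 0}[C_{i}]}.
\end{equation*}
Both summands are closed convex subcones of $\NE(X)$, which contains no line, so $\mathcal{C}$ is closed. By duality it suffices to show that every class $L \in N^{1}(X)$ that is non-negative on $\mathcal{C}$ is pseudo-effective. Suppose that such an $L$ is not. Fix an ample class $A$, and let $t > 0$ be the least number for which $D = L + tA$ is pseudo-effective. Then $D$ is adjoint, and $F_{D} \neq \{0\}$ because $D$ lies on the boundary of $\Psef(X)$. So $F_{D}$ contains some $[C_{i}]$, and we reach the contradiction
\begin{equation*}
0 = D \cdot C_{i} \geq tA \cdot C_{i} > 0.
\end{equation*}

Finally, let $R_{1},R_{2},\ldots$ be distinct rays from our collection that converge to a ray $R$. Choose an adjoint class $D_{k}$ vanishing on $R_{k}$. We have $D_{k} \neq 0$, since otherwise $\NM(X) = F_{D_{k}}$ would have only finitely many extremal rays. After rescaling and passing to a subsequence, the $D_{k}$ converge to a non-zero class $D$. This class is pseudo-effective, is non-negative on $\mathcal{N}$, and vanishes on $R$.

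If $D$ were adjoint, Proposition \ref{faces} would give $R_{k} \subset F_{D_{k}} \subset F_{D}$ for all large $k$, and the polyhedral cone $F_{D}$ would have infinitely many extremal rays. So $D$ is not adjoint, which means that it vanishes on a non-zero class of $\mathcal{N}$. The hyperplane $D^{\perp}$ supports $\mathcal{N}$ at this class and supports $\NM(X)$ along $R$, as required.
\end{proof}

\begin{rmk}
Cutkosky's threefold, discussed in \cite[Example 4.9]{lehmann12}, shows why the argument is confined to adjoint classes. Its anticanonical divisor is big, and its pseudo-effective cone is the product of a ray and a circular cone of dimension at least three. For a non-zero class $D$ on the boundary of the circular factor, $T_{D}$ is not closed.
\end{rmk}

\begin{thebibliography}{BCHM10}

\bibitem[Ara10]{araujo10}
C.~Araujo, \emph{The cone of pseudo-effective divisors of log varieties after Batyrev}, Math. Z. \textbf{264} (2010), no.~1, 179--193.

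\bibitem[Bat92]{batyrev92}
V.~V. Batyrev, \emph{The cone of effective divisors of threefolds}, Proceedings of the International Conference on Algebra, Part 3 (Novosibirsk, 1989), Contemp. Math., vol.~131, Amer. Math. Soc., 1992, pp.~337--352.

\bibitem[BCHM10]{bchm10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), no.~2, 405--468.

\bibitem[BDPP13]{bdpp13}
S.~Boucksom, J.-P. Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), no.~2, 201--248.

\bibitem[Bir21]{birkar21}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), no.~2, 347--405.

\bibitem[CL12]{cl12}
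P.~Cascini and V.~Lazi\'c, \emph{New outlook on the minimal model program, I}, Duke Math. J. \textbf{161} (2012), no.~12, 2415--2467.

\bibitem[Das20]{das20}
O.~Das, \emph{Finiteness of log minimal models and nef curves on $3$-folds in characteristic $p>5$}, Nagoya Math. J. \textbf{239} (2020), 76--109.

\bibitem[Kle59]{klee59}
V.~Klee, \emph{Some characterizations of convex polyhedra}, Acta Math. \textbf{102} (1959), 79--107.

\bibitem[KM98]{km98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Leh12]{lehmann12}
B.~Lehmann, \emph{A cone theorem for nef curves}, J. Algebraic Geom. \textbf{21} (2012), no.~3, 473--493.

\bibitem[Mir57]{mirkil57}
H.~Mirkil, \emph{New characterizations of polyhedral cones}, Canadian J. Math. \textbf{9} (1957), 1--4.

\bibitem[Sho96]{shokurov96}
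V.~V. Shokurov, \emph{$3$-fold log models}, J. Math. Sci. \textbf{81} (1996), no.~3, 2667--2699.

\bibitem[Wu26]{wu26}
J.~Wu, \emph{The exact nef-curve cone formula for dlt pairs}, 2026, arXiv:2611.34041.

\end{thebibliography}

\end{document}
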